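\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Non-rotational spheres of constant curvature]{Non-rotational spheres of constant Gauss curvature in the homogeneous spaces $\ee(\kappa,\tau)$}
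\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a sphere of constant Gauss curvature $K$ in a homogeneous space $\ee(\kappa,\tau)$, with $\tau\neq0$ and $\kappa<4\tau^2$, must be rotational. This version of Liebmann's theorem is known for $K>\tau^2$, where the equation is elliptic. Rotational spheres also exist for an interval of smaller values of $K$, where the equation is of mixed type.

We show that the theorem fails in the second range. For a dense set of pairs $(\kappa,K)$ in it we construct $C^\infty$ spheres of constant curvature $K$ with no continuous symmetry. In particular, there are such spheres in Berger spheres arbitrarily close to the round one, and embedded ones in the universal cover of $\mathrm{PSL}_2(\rr)$, with $K/\tau^2$ arbitrarily close to $1$. They are obtained by bifurcation from the rotational examples in the presence of small divisors.
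\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Much of the global theory of surfaces in homogeneous three-manifolds has grown from the attempt to extend the classical characterizations of the round sphere. One of the oldest is \emph{Liebmann's theorem}: a compact surface of constant Gauss curvature in $\rr^3$ is round. In this paper we consider the corresponding question in the simply connected homogeneous three-manifolds whose isometry group has dimension four.

These manifolds are denoted by $\ee(\kappa,\tau)$, with $\kappa\neq4\tau^2$. Each of them fibers over the simply connected surface of constant curvature $\kappa$, with bundle curvature $\tau$, and the rotations about any fiber are isometries. For $\tau=0$ they are the products $\sph^2\times\rr$ and $\mathbb{H}^2\times\rr$. For $\tau\neq0$ they are the Berger spheres ($\kappa>0$), the Heisenberg space ($\kappa=0$) and the universal cover of $\mathrm{PSL}_2(\rr)$ ($\kappa<0$). The \emph{Liebmann problem} asks whether an immersed sphere of constant Gauss curvature $K$ in $\ee(\kappa,\tau)$ is necessarily rotational.

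The answers known so far are affirmative. J.~A.~Aledo, J.~M.~Espinar and J.~A.~G\'alvez \cite{aeg} proved a Liebmann theorem in the product spaces. For $\tau\neq0$, F.~Torralbo and F.~Urbano \cite{tu} classified the compact flat surfaces and excluded certain values of $K$. If $K$ is larger than all the ambient sectional curvatures the equation is elliptic, and every sphere of curvature $K$ is rotational. This follows from the theorem of J.~A.~G\'alvez and P.~Mira on Weingarten spheres \cite{gm}. For Berger spheres it was also deduced from work of Pogorelov by F.~Torralbo and J.~Van der Veken \cite{tv}.

When $\tau\neq0$ and $\kappa<4\tau^2$ these results leave a whole range undecided. The largest sectional curvature is then $\tau^2$, but there is a rotational sphere of curvature $K$ also when
\begin{equation}\label{eq:range}
0<K<\tau^2,\qquad \kappa<4|\tau|\sqrt K,
\end{equation}
see \cite{cpr} for the Heisenberg space, \cite{tv} for Berger spheres, and Example~\ref{ex:rot} below. Its extrinsic curvature is positive on two polar caps and negative on a band around the equator. As pointed out in \cite{tv}, elliptic methods do not apply here. To our knowledge, neither a uniqueness theorem nor a second example was known for any pair $(\kappa,K)$ in this range.

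Our main result, Theorem~\ref{th:main}, gives a negative answer to the Liebmann problem: \emph{for a dense set of pairs $(\kappa,K)$ satisfying \eqref{eq:range} there is a smooth sphere of constant curvature $K$ in $\ee(\kappa,\tau)$ which is not invariant under any one-parameter group of isometries}. These spheres are embedded when $\kappa<0$. Hence Liebmann's theorem is false for a dense set of values of $\kappa/\tau^2$ in $(-\infty,4)$, and the hypothesis $K>\tau^2$ in the results above cannot be replaced by $K>c\,\tau^2$ for any $c<1$. The construction adjusts both $\kappa$ and $K$, so it does not decide the question for a value of $\kappa/\tau^2$ given in advance, see Remark~\ref{re:final}.

The paper is organized as follows. Section~\ref{sec:prelim} contains the results that we quote. In Section~\ref{sec:spheres} we reduce the problem to a first order system on $\sph^2$. In Section~\ref{sec:linear} we linearize it at a rotational sphere and attach to the linearization two numbers $a$ and $\Gamma$, which turn out to be independent functions of $(\kappa,K)$. In Section~\ref{sec:resonant} we find the spheres from which we bifurcate. Section~\ref{sec:perturb} gives estimates for nearby operators, and Section~\ref{sec:main} contains the proof of the main theorem.

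Let us explain the role of $a$ and $\Gamma$. The characteristic curves of the system cross the band and are reflected at its boundary. After a round trip they have advanced an angle $\pi a$. The linearized system has a solution with a large angular frequency $m$ when $ma$ is close to $2n+1+\Gamma/m$ for some integer $n$. Thus $a$ governs an infinite family of small divisors. We give $a$ a badly approximable value and use $\Gamma$ to produce a single resonance. The nonlinear problem is then solved together with a second equation, which forces the characteristic curves of the new sphere to be conjugate to those of the rotational one.

Several of these ideas come from other problems. Infinitesimal bendings of closed non-convex surfaces of revolution in $\rr^3$ were found through separation of variables by S.~Cohn-Vossen \cite{cv}. The relation between reflected characteristics and small divisors goes back to F.~John \cite{john}. Straightening the principal part and then removing lower order terms is the method of P.~Plotnikov, J.~Toland and G.~Iooss for water waves \cite{pt}, \cite{ipt}. Badly approximable frequencies were used for semilinear wave equations by D.~Bambusi and S.~Paleari \cite{bp}, among others.

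\section{\textbf{Preliminaries}}\label{sec:prelim}

After a homothety and a choice of orientation we assume $\tau=1$. We put $\beta=4-\kappa$ and
\[
\cP=\{p=(\kappa,K)\,;\ 0<K<1,\ \kappa<4\sqrt K\},
\]
which is a connected open set. We shall produce immersions by means of the following theorem of B.~Daniel.

\begin{theorem}[{\cite[Theorem 4.3]{daniel}}]\label{th:daniel}
Consider a simply connected oriented Riemannian surface with curvature $K$, and let $J$ be the rotation of angle $\pi/2$. Suppose that a symmetric endomorphism $S$, a vector field $T$ and a function $\nu$ satisfy $|T|^2+\nu^2=1$ and
\begin{gather*}
K=\det S+1-\beta\nu^2,\qquad
d^\nabla S(X,Y)=-\beta\nu\,(\langle Y,T\rangle X-\langle X,T\rangle Y),\\
\nabla_XT=\nu\,(S-J)X,\qquad d\nu(X)=-\langle(S-J)X,T\rangle.
\end{gather*}
Then the surface has an isometric immersion in $\ee(\kappa,1)$ with shape operator $S$ such that $T$ and $\nu$ are the tangent and normal components of the unit vertical field. It is unique up to isometries preserving the orientations of the base and the fibers.
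\end{theorem}

We use the language of tame Fr\'echet spaces as in \cite{hamilton}. We denote by $\|\cdot\|$ the $L^2$ norm and by $\|\cdot\|_k$ the $C^k$ norm. We need two results of R.~Hamilton.

\begin{theorem}[{\cite[II.3.1.1 and III.3.3.1]{hamilton}}]\label{th:hamilton}
\ 
\begin{itemize}
\item[(i)] If a smooth tame family of linear maps has a continuous tame family of inverses, then the family of inverses is smooth tame.
\item[(ii)] Let $\cA(v,w)$ be a smooth tame map between tame spaces, defined near a zero $(v_0,w_0)$. Suppose that there are smooth tame maps $\mathcal{R}(v,w)F$, linear in $F$, and $\mathcal{Q}(v,w)\{F',F\}$, bilinear in $F'$ and $F$, such that
\[
D_w\cA(v,w)\,\mathcal{R}(v,w)F=F+\mathcal{Q}(v,w)\{\cA(v,w),F\}.
\]
Then, given a neighborhood of $w_0$, there is a smooth map $v\mapsto w(v)$ into it, defined near $v_0$, with $\cA(v,w(v))=0$.
\end{itemize}
\end{theorem}

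Whenever we extend a function from a closed annulus to a larger one, we use Seeley's operator \cite{seeley} followed by a cutoff. This extension is linear, is bounded in every $C^k$ norm, and commutes with the symmetries of the annulus.

\section{\textbf{Spheres of constant curvature. The rotational examples}}\label{sec:spheres}

Let $s$ and $\vartheta$ be the longitude and the latitude on the round sphere $\sph^2$. In this section a prime denotes $\partial_\vartheta$. We set
\[
\nu=\sin\vartheta,\quad\sigma=\cos\vartheta,\quad D=K+\beta\nu^2,\quad D_1=K+\beta,\quad g=\sqrt{D_1/D},
\]
so that $g'=-\beta\nu\sigma g/D$ and $(\nu g)'=K\sigma g/D$. In the orthonormal frame $e_1=\sigma^{-1}\partial_s$, $e_2=Je_1=\partial_\vartheta$ we define a metric connection $\nabla$ and an automorphism $\Phi$ of $T\sph^2$ by
\[
\nabla e_1=\nu g\,ds\;e_2,\quad \nabla e_2=-\nu g\,ds\;e_1,\qquad \Phi e_1=ge_1,\quad \Phi e_2=e_2.
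\]
For $g=1$ these would be the Levi-Civita connection and the identity. Since $(g-1)/\sigma^2$ is smooth, both extend smoothly to the poles.

\begin{lemma}\label{lem:reduction}
Let $M$ be a smooth endomorphism of $T\sph^2$ such that
\begin{gather}
\det M=1/D,\qquad M-M^t=-(2/D)J,\label{eq:alg}\\
d^\nabla(M\Phi)=0.\label{eq:codazzi}
\end{gather}
Then $M$ determines an immersion of $\sph^2$ in $\ee(\kappa,1)$ with constant curvature $K$. If its image is invariant under a one-parameter group of isometries, then the entries of $M$ in the frame $\{e_1,e_2\}$ do not depend on $s$.
\end{lemma}

\begin{proof}
Pull back the round scalar product by the automorphism $\Theta=M\Phi$. The resulting metric has area element $dA=(\sigma g/D)\,ds\wedge d\vartheta$. By \eqref{eq:codazzi} its Levi-Civita connection is the pullback of $\nabla$. As $-d(\nu g\,ds)=K\,dA$, its curvature is $K$.

We also pull back $T=\sigma e_2$ and $S=J-M^{-1}$. By \eqref{eq:alg} the endomorphism $S$ is symmetric and $\det S+1=D$. Moreover $(S-J)\Theta=-\Phi$, and differentiation gives
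\[
\nabla T=-\nu\Phi,\qquad d\nu=\langle\Phi\,\cdot\,,T\rangle,\qquad d^\nabla\Phi=-\sigma g'\,ds\wedge d\vartheta\;e_1=\beta\nu\sigma\,dA\;e_1.
\]
Thus all the equations in Theorem~\ref{th:daniel} hold.

A one-parameter group preserving the image induces a non-trivial flow on $\sph^2$ which preserves the metric, $S$, $T$ and $\nu$. It then preserves the form $\langle(S-J)\Theta\,\cdot\,,JT\rangle=\sigma^2g\,ds$. So it is a flow of translations in $s$, and it preserves the entries of $M$.
\end{proof}

Write $M\Phi=(\eta_1ds+\eta_2d\vartheta)e_1+(\xi_1ds+\xi_2d\vartheta)e_2$, that is, $\eta_1=\sigma gM_{11}$, $\xi_1=\sigma gM_{21}$, $\eta_2=M_{12}$ and $\xi_2=M_{22}$. Equation \eqref{eq:codazzi} reads
\begin{equation}\label{eq:system}
\eta_1'=\partial_s\eta_2-\nu g\,\xi_2,\qquad \xi_1'=\partial_s\xi_2+\nu g\,\eta_2.
\end{equation}
If \eqref{eq:alg} holds and $\eta_1\neq0$, this is equivalent to
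\begin{equation}\label{eq:conservation}
\tfrac12(\eta_1^2+\xi_1^2)'=\eta_1\partial_s\eta_2+\xi_1\partial_s\xi_2-\frac{\nu\sigma g^2}{D},\qquad
(\sigma\xi_1)'=\sigma\partial_s\xi_2+\frac{2\nu\sigma g}{D}.
\end{equation}

\begin{example}[Rotational spheres]\label{ex:rot}
Let $b=2/(\sqrt D+\sqrt{D_1})$. The inequality $\kappa<4\sqrt K$ gives $b<1$. We define $M_p$ by
\[
M_{11}=\frac{\sqrt{1-b^2}}{\sqrt{D_1}},\quad M_{21}=\frac{-b}{\sqrt{D_1}},\quad M_{12}=M_{21}+\frac2D,\quad M_{22}=\frac{D^{-1}+M_{12}M_{21}}{M_{11}}.
\]
Then \eqref{eq:alg} holds. Moreover $\eta_1^2+\xi_1^2=\sigma^2/D$ and $\sigma\xi_1=-2(g-1)/\beta$, which give \eqref{eq:conservation}. The entries are analytic in $\sigma^2$, and $M_{11}-M_{22}$ and $M_{12}+M_{21}$ vanish at the poles. Hence $M_p$ is analytic on $\sph^2$. By the uniqueness in Theorem~\ref{th:daniel} the associated sphere is rotational.

This sphere is embedded if $\kappa<0$. Indeed, in the usual cylindrical coordinates the radial direction is horizontal and orthogonal to the rotation field. If the height had a critical point other than the poles, the horizontal tangent vector $\Theta^{-1}e_1$ would be radial there, and so $\eta_1=0$. As $\eta_1>0$, the height is a strictly monotone function of $\vartheta$.
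\end{example}

\section{\textbf{The linearized equation}}\label{sec:linear}

The variations of $M_p$ compatible with \eqref{eq:alg} are the sections of the rank two bundle
\[
\cV_p=\{u=u^t\,;\ \tr(\adj(M_p)\,u)=0\}.
\]
The linearized operator is $L_pu=d^\nabla(u\Phi)$. It commutes with the translations in $s$ and with the half-turn $\iota(s,\vartheta)=(-s,-\vartheta)$.

Away from the poles we describe $u$ by the variation $U$ of $(\eta_1,\xi_1)$. By \eqref{eq:system}, in a suitable frame of the target,
\[
L_p=\partial_\vartheta-A\partial_s-B,\qquad
A=\begin{pmatrix}0&1/(\sigma g)\\-M_{22}/\eta_1&(M_{12}+M_{21})/\eta_1\end{pmatrix}.
\]
By \eqref{eq:alg} the eigenvalues of $A$ are
\begin{equation}\label{eq:eigen}
\lambda_\pm=\frac1{\eta_1}\Big(M_{21}+\frac{1\pm q}{D}\Big),\qquad q=\sqrt{1-D}.
\end{equation}
We call $\{D\leq1\}$ the \emph{band}. It is a closed annulus around the equator, and $1-D$ has simple zeros on its boundary. The operator is elliptic outside the band. This includes the poles, where $\cV_p$ consists of the trace-free symmetric endomorphisms and the symbol is that of $\overline\partial$ on quadratic differentials.

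The \emph{characteristic form} of an operator $\partial_y-A\partial_x-B$, or of any invertible multiple of it, is
\[
dx^2+(\tr A)\,dx\,dy+(\det A)\,dy^2.
\]
It does not depend on the frames. Under a change of coordinates it transforms as a quadratic form, up to a factor. Given a function $\rho(y)$ we put
\[
\Lambda=\begin{pmatrix}0&1\\\rho&0\end{pmatrix},\qquad
\cD(\varphi,\psi)=\big(2\varphi_y-2\rho\psi_x,\ 2\rho\psi_y+\rho_y\psi-2\rho\varphi_x\big).
\]

\begin{lemma}\label{lem:gauge}
Suppose that $L=\partial_y-A\partial_x-B$ has characteristic form $dx^2-\rho\,dy^2$.
\begin{itemize}
\item[(i)] If $A_{12}\neq0$, then the matrix with rows $(1,0)$ and $(A_{11},A_{12})$ conjugates $A$ to $\Lambda$.
\item[(ii)] If $A=\Lambda$ and $G=\exp(\varphi+\psi\Lambda)$, then $G^{-1}LG=\partial_y-\Lambda\partial_x-\widehat B$, where
\[
(\tr\widehat B,\tr\Lambda\widehat B)=(\tr B,\tr\Lambda B)-\cD(\varphi,\psi).
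\]
\item[(iii)] If $\tr B=\tr\Lambda B=0$, then $B=-[\Lambda,Z]$ with $Z=-\left(\begin{smallmatrix}0&0\\B_{11}&B_{12}\end{smallmatrix}\right)$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from $A^2=\rho$, and (iii) is a matrix multiplication. In (ii) we have $\widehat B=G^{-1}BG-G^{-1}G_y+\Lambda G^{-1}G_x$. Since $\Lambda$ commutes with $G$, we may replace $G^{-1}G_y$ by $(\varphi+\psi\Lambda)_y$ in both traces, and the formula follows.
\end{proof}

We apply this to $L_p$. Define
\[
a=a(p)=\frac2\pi\int_{\{D\leq1\}}\frac{q}{D\eta_1}\,d\vartheta,\qquad \rho(y)=a^2(1-y^2),
\]
and introduce coordinates $(x,y)$ by
\[
x=s+\frac12\int_0^\vartheta\tr A,\qquad \int_0^y\sqrt\rho=\int_0^\vartheta\frac q{D\eta_1}.
\]
Both $\rho$ and $q^2$ have simple zeros. Hence $\vartheta\mapsto y$ extends to an analytic diffeomorphism across the boundary of the band. We obtain coordinates on a larger annulus $\{|y|<y_1\}$, which we call the \emph{collar}. The band is $\{|y|\leq1\}$, the characteristic form is $dx^2-\rho\,dy^2$, and $\iota(x,y)=(-x,-y)$. From now on \emph{even} and \emph{odd} refer to $\iota$. The $\iota$-invariant sections of $\cV_p$ are even, those of the target are odd, $A$ is even and $B$ is odd.

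After the conjugation in (i) we use (ii) with the even functions
\[
\varphi=\frac12\int_0^y\tr B,\qquad \psi=\frac1{2\sqrt\rho}\int_{-1}^y\frac{\tr\Lambda B}{\sqrt\rho}.
\]
The second one is analytic at $y=-1$. It is also analytic at $y=1$, because the integral over $[-1,1]$ vanishes by parity. So, in frames that we fix from now on,
\begin{equation}\label{eq:normal}
L_p=\partial_y-\Lambda\partial_x-B(y),\qquad B=-[\Lambda,Z],
\end{equation}
on the collar. All the data are analytic in $(y,p)$.

A complex section has \emph{mode} $m$ if its components in rotation invariant frames are $e^{imx}$ times functions of the latitude. On such sections, with $m\neq0$, $\mu=im$ and $\cT_m=1+Z/\mu$, we have
\begin{equation}\label{eq:normal2}
L_p\cT_m=\cT_m(\partial_y-\mu\Lambda)-\mu^{-1}R,\qquad R=BZ-Z_y.
\end{equation}
We define
\[
\Gamma=\Gamma(p)=\frac1\pi\int_{-1}^1\frac{\tr\Lambda R}{\sqrt\rho}\,dy.
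\]

\begin{proposition}\label{prop:independent}
On an open and dense subset of $\cP$ the functions $a$ and $\Gamma$ are local coordinates and $\Gamma\neq0$.
\end{proposition}

\begin{proof}
Both functions are analytic and $\cP$ is connected. So it is enough to see that $da\wedge d\Gamma$ does not vanish identically.

We first express $\Gamma$ in a way that does not depend on the frames. Take a loop in the complex $y$-plane closely surrounding $[-1,1]$, oriented so that $\oint\sqrt\rho\,dy=\pi a$. Along it the eigenvalues of the leading matrix are distinct and single valued. Hence the equation of mode $m$ has a formal solution
\[
(r_0+\mu^{-1}r_1+\cdots)\,\exp\int(\mu\lambda_++\lambda_0+\mu^{-1}\lambda_{-1}+\cdots)
\]
with single valued coefficients and $r_0\neq0$. The vector series is unique up to a scalar series, and such a factor changes $\lambda_{-1}$ by the derivative of a single valued function. Thus $\oint\lambda_{-1}$ is unaffected by the changes of coordinates and frames made above, including $\cT_m$.

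For the system on the right of \eqref{eq:normal2}, first order perturbation of the eigenvalue $\sqrt\rho$ gives
\[
\lambda_{-1}=\lambda^0_{-1}+\tfrac12\tr R+\frac{\tr\Lambda R}{2\sqrt\rho}.
\]
Here $\lambda_{-1}^0$ corresponds to $R=0$, and equals $-(\lambda_0^2+\partial_y\lambda_0)/(2\sqrt\rho)$ with $\lambda_0=-\rho_y/(4\rho)$. It is holomorphic outside $[-1,1]$ and $O(y^{-3})$ at infinity, so its integral vanishes. Therefore
\begin{equation}\label{eq:periods}
\pi a=\oint\frac q{D\eta_1}\,d\vartheta,\qquad \pi\Gamma=\oint\lambda_{-1}.
\end{equation}

Now we take as unknowns the variations of $\frac12(\eta_1^2+\xi_1^2)$ and $\sigma\xi_1$. By \eqref{eq:conservation} the system has no term of order zero in these variables. The eigenvectors $(1,\sigma g\lambda_\pm)$ of $A$ become multiples of $(w_\pm,1)$, where, by \eqref{eq:eigen} and $D=1-q^2$,
\[
w_\pm=W(\pm q),\qquad W(q)=\frac{1-q-b\sqrt{D_1}}{\sqrt{1-q^2}\,\big(\sqrt{D_1}-b(1-q)\big)},
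\]
and $b=2/(\sqrt{1-q^2}+\sqrt{D_1})$. Let $P$ be the matrix with columns $(w_\pm,1)$. The off-diagonal entries of $P^{-1}\partial_\vartheta P$ are $\partial_\vartheta w_-/(w_+-w_-)$ and $-\partial_\vartheta w_+/(w_+-w_-)$. In this frame $\lambda_{-1}$ is their product divided by $\lambda_+-\lambda_-$. Hence
\begin{equation}\label{eq:gamma}
\pi\Gamma=\oint\frac{W_q(q)\,W_q(-q)}{(W(q)-W(-q))^2}\;\frac{D\eta_1\,\partial_\vartheta q}{2q}\,dq.
\end{equation}

For large $\beta$ we may use the loop $|\nu|=1/(2\sqrt\beta)$ in \eqref{eq:periods}. This extends $a$ and $\Gamma$ analytically across the line $K=1$, where the band shrinks to the equator. On that line $a=0$, and $\partial_Ka\neq0$ since $q^2=1-K-\beta\nu^2$. We also have $q=i\sqrt\beta\,\nu$ there, so that
\[
D\eta_1\,\partial_\vartheta q=i\sqrt\beta\,(1+q^2/\beta)\sqrt{1-q^2}\,\sqrt{1-b^2}.
\]
As $\beta\to\infty$ we have $b\to0$ and $\sqrt{D_1}\,W\to-\sqrt{(1+q)/(1-q)}$. So the first factor in \eqref{eq:gamma} tends to $1/(4q^2(1-q^2))$, and
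\[
\lim_{\beta\to\infty}\frac{|\Gamma|}{\sqrt\beta}=\frac1{2\pi}\bigg|\oint_{|q|=1/2}\frac{dq}{4q^3\sqrt{1-q^2}}\bigg|=\frac18.
\]
Thus $\Gamma$ is not constant on the line $K=1$. It follows that $da\wedge d\Gamma\neq0$ at some point of this line, and hence at nearby points of $\cP$.
\end{proof}

\section{\textbf{Resonant spheres}}\label{sec:resonant}

In this section we study $L_p$ on the whole sphere. We write $\partial_x$ for the Lie derivative along the rotation field, which is globally defined. We denote by $H^1_m$ and $L^2_m$ the Sobolev spaces of sections of mode $m$.

\begin{lemma}\label{lem:modes}
For $m\geq2$ the operator $L_p:H^1_m\to L^2_m$ is Fredholm of index zero, and it has a kernel exactly on the zero set of an analytic function of $p$. For $m=0$ it is bijective between the $\iota$-invariant subspaces.
\end{lemma}

\begin{proof}
Let $r$ be the distance to a pole. There $L_p$ has the symbol of $\overline\partial$ on quadratic differentials. So, in polar orthonormal frames, the equation $L_pu=F$ takes the form $r\partial_ru=(E+O(r))u+rF$, with analytic coefficients, where $E$ has eigenvalues $-2\pm m$. The condition $u\in L^2$ means $ru\in L^2(dr/r)$. The exponents $-1\pm m$ of $ru$ are not zero, so the equation has an exponential dichotomy in the variable $\log r$. Hence it is always solvable in $L^2$ near the pole. The homogeneous $L^2$ solutions form a space of dimension one if $m\geq2$, and zero if $m=0$. A point is removable for $L^2$ solutions of a first order equation on a surface, so these solutions are in $H^1$ by ellipticity.

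For $m\geq2$, matching at the equator imposes two conditions on two constants. This gives index zero. There is a kernel if and only if the Wronskian of the two Frobenius solutions vanishes. For $m=0$ the solution on the northern hemisphere is unique, and we extend it by $\iota$.
\end{proof}

We need two consequences of ellipticity. Let $\delta$ be the distance to the band. The inverse of the symbol of $L_p$ is $O(\delta^{-1})$ on unit covectors. Freezing coefficients on balls of radius a small multiple of $\delta$, and summing over a Whitney cover, we get
\[
\|\delta^{j+2}\nabla V\|\leq C(\|\delta^{j+1}L_pV\|+\|\delta^jV\|).
\]
We use this with $j=0$, $V=U$, and with $j=2$, $V=U_x$. It follows that
\begin{equation}\label{eq:weighted}
\|\delta^4\nabla U\|+\|\delta^4\nabla U_x\|\leq C(\|U\|+\|L_pU\|+\|L_pU_x\|).
\end{equation}
Next, let $\Omega$ be a compact set disjoint from the band and let $U$ have mode $m\geq1$. Since $U_x=imU$, three applications of the interior estimate give
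\begin{equation}\label{eq:interior}
\|U\|_{L^2(\Omega)}\leq C(m^{-1}\|L_pU\|+m^{-3}\|U\|).
\end{equation}

Given $p$ and a large $m$, let $2n+1$ be an odd integer closest to $ma$, and put
\[
z=z(m,p)=m\,(2n+1-ma).
\]
The harmonic oscillator $-\partial_y^2-m^2\rho$ on $\rr$ has eigenvalues $ma(2k+1-ma)$, $k\geq0$. Let $h$ be the normalized real eigenfunction with $k=n$. Its eigenvalue is $az$. Fix an even cutoff $\chi(y)$, supported in the collar and equal to $1$ near the band. We define a section $f_p$ of the target and a functional $\ell_p$ on $H^1_m$ by
\[
f_p=-\mu^{-1}\chi\,\cT_m\binom0h,\qquad \ell_p(U)=\int(\chi\cT_m^{-1}U)_1\,h\,dy.
\]

\begin{proposition}\label{prop:high}
Let $p$ vary in a small compact subset of $\cP$, and let $c_0$, $z_0>0$. The following holds for all large $m$, uniformly in $p$.
\begin{itemize}
\item[(i)] If $|z+\Gamma|\geq c_0$, then $L_p:H_m^1\to L_m^2$ is bijective and $\|U\|\leq Cm\|L_pU\|$.
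\item[(ii)] If $|z|\leq z_0$, then $(U,\omega)\mapsto(L_pU-\omega f_p,\ell_p(U))$ is a bijection from $H^1_m\times\mathbb{C}$ onto $L^2_m\times\mathbb{C}$. The preimage $(U_p,\omega_p)$ of $(0,1)$ satisfies
\[
\omega_p=a\,(z+\Gamma)+o(1)\qquad\text{as }m\to\infty.
\]
If $n$ is even, then $\omega_p$ is real and the real parts of $U_p$ and $f_p$ are $\iota$-invariant.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof a prime denotes $\partial_y$. Let $V=(u,v)=\chi\cT_m^{-1}U$. By \eqref{eq:normal2},
\begin{equation}\label{eq:V}
V'-\mu\Lambda V=F:=\mu^{-1}\cT_m^{-1}RV+\widetilde F,\qquad \widetilde F=\chi\cT_m^{-1}L_pU+\chi'\cT_m^{-1}U.
\end{equation}
Eliminating $v=(u'-F_1)/\mu$ we get
\begin{equation}\label{eq:oscillator}
(-\partial_y^2-m^2\rho)u=-(F_1'+\mu F_2).
\end{equation}
The operator $\mathcal{H}=-\partial_y^2+m^2a^2(1+y^2)$ has the same eigenfunctions as the oscillator, with eigenvalues $ma(2k+1+ma)$. For $k\neq n$ the quotient of the two eigenvalues is $O(m)$. Moreover $\|\mathcal{H}^{-1/2}(F_1'+\mu F_2)\|\leq C\|F\|$. So, with $c=\ell_p(U)$, we have $\|\mathcal{H}^{1/2}(u-ch)\|\leq Cm\|F\|$. Put $X=(h,h'/\mu)$ and $Y=(-h'/\mu,h)$, which are bounded in $L^2$. Then
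\begin{equation}\label{eq:close}
\|V-cX\|\leq C\|F\|\leq C(m^{-1}\|V\|+\|\widetilde F\|).
\end{equation}
Testing \eqref{eq:oscillator} against $h$ gives $azc=-\mu\int Y\cdot F$.

Since $(2n+1)/(ma)\to1$, the probability measures $h^2dy$ converge to the arcsine law $dy/(\pi\sqrt{1-y^2})$ on $[-1,1]$, by the Plancherel--Rotach formula \cite[Theorem 8.22.9]{szego}. Integrating by parts we get
\begin{align*}
\int Y\cdot RX&=\int R_{21}h^2+m^{-2}R_{12}h'^2+\mu^{-1}(R_{22}-R_{11})hh'\\
&=\int(R_{21}+\rho R_{12})\,h^2+o(1)=a\Gamma+o(1),
\end{align*}
where $R$ has been cut off outside the support of $\chi$. Together with \eqref{eq:V} and \eqref{eq:close} this yields
\begin{equation}\label{eq:key}
a\,(z+\Gamma+o(1))\,c=-\mu\int Y\cdot\widetilde F+O(\|\widetilde F\|),\qquad \|V\|\leq C(|c|+\|\widetilde F\|).
\end{equation}

The sections $\chi'U$ and $(1-\chi)U$ are controlled by \eqref{eq:interior}. In case (i) we deduce $\|U\|\leq Cm\|L_pU\|+Cm^{-2}\|U\|$. This proves the estimate, and bijectivity follows from Lemma~\ref{lem:modes}.

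In case (ii) suppose that $L_pU=\omega f_p$. We have $\|f_p\|=O(m^{-1})$ and $\int\chi^2h^2\to1$. So \eqref{eq:key} and \eqref{eq:interior} give
\[
\|U\|\leq C(|c|+m^{-1}|\omega|),\qquad a(z+\Gamma)c-\omega=o(|c|+|\omega|).
\]
If $c=0$, then $\omega=0$ and $U=0$. Hence the map is injective, and it is bijective because its index is zero. Taking $c=1$ we obtain the formula for $\omega_p$. Finally, the composition of $\iota$ with complex conjugation preserves the mode $m$ and commutes with $L_p$. If $n$ is even, it fixes $f_p$ and conjugates $\ell_p$. The last assertion follows by uniqueness.
\end{proof}

\begin{corollary}\label{cor:infinitesimal}
For every $\kappa<4$, the values of $K$ for which $L_p$ has a non-trivial smooth kernel are dense in $\{K\,;\,(\kappa,K)\in\cP\}$.
\end{corollary}

\begin{proof}
For fixed $\kappa$ the function $a$ is analytic and positive, and tends to $0$ as $K\to1$. So $\partial_Ka\neq0$ on a dense set. Near any point of this set, for large $m$ and a suitable even $n$, the number $z$ runs through a given interval $[-z_0,z_0]$. If $z_0>|\Gamma|+1$, then $\omega_p$ changes sign.
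\end{proof}

Given an integer $m_0$, we say that a real section or operator is \emph{symmetric} if it is invariant under $\iota$ and under the rotation of angle $2\pi/m_0$. Only the modes in $m_0\zz$ occur in a symmetric section. When $m=m_0$ and $n$ is even we add to $U_p$ and $f_p$ their conjugates, and we apply $\ell_p$ to the component of mode $m_0$, without changing the notation. Let $\cX$ and $\cY$ be the Hilbert spaces of symmetric sections of $\cV_p$ and of the target with the norms
\[
\|U\|_\cX^2=\|U\|^2+\|\delta^4\nabla U\|^2+\|\delta^4\nabla U_x\|^2,\qquad \|F\|_\cY^2=\|F\|^2+\|F_x\|^2.
\]

\begin{proposition}\label{prop:base}
Every non-empty open subset of $\cP$ contains a point $p_*$ near which $(a,t)=(a(p),\Gamma(p))$ are coordinates, and for which there is $m_0$ such that Proposition~\ref{prop:high}\,{\rm(ii)} applies with $m=m_0$ and even $n$, and:
\begin{itemize}
\item[(i)] If $p_*$ has coordinates $(a_*,t_*)$, then $t\mapsto\omega_{p(a_*,t)}$ has an isolated zero at $t_*$ and changes sign there.
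\item[(ii)] There is $c>0$ with $|\sin(\pi ma_*/2)|\geq c/|m|$ for all non-zero $m\in m_0\zz$.
\item[(iii)] For $(F,l)\in\cY\times\rr$ the problem $L_{p_*}U-\omega f_{p_*}=F$, $\ell_{p_*}(U)=l$ has a unique solution $(U,\omega)=G_*(F,l)$ in $\cX\times\rr$, and $G_*$ is bounded.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:independent} the open set contains a small closed coordinate rectangle centered at a point $(a_0,t_0)$ with $t_0\neq0$, on which $|t|\leq2|t_0|$. For each large $m_0$ choose an even $n$ and a positive integer $N$ such that, as $m_0\to\infty$,
\[
\frac{2n+1}{m_0}\to a_0,\qquad m_0\theta\to t_0,\qquad\text{where }\theta=\frac{\operatorname{sgn}t_0}{N+\sqrt2}.
\]
Put $a_*=(2n+1+\theta)/m_0$. On the segment $a=a_*$ we have $z(m_0,p)=-m_0\theta$. So $\omega_{p(a_*,t)}$ converges uniformly to $a_0(t-t_0)$, and takes both signs when $m_0$ is large. It is continuous in $t$, and it vanishes exactly when $L_p$ has a kernel of mode $m_0$. Its zeros are isolated by Lemma~\ref{lem:modes}. This gives $t_*$ as in (i).

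Let $j\geq1$. If $j|\theta|\leq1/2$, then $\dist(j\theta,\zz)=j|\theta|$. Otherwise the integer $k$ closest to $j|\theta|$ satisfies $1\leq k\leq2j|\theta|$. As $\dist(k\sqrt2,\zz)\geq1/(4k)$, we get
\[
\dist(j\theta,\zz)=|\theta|\,|j-kN-k\sqrt2|\geq\frac{|\theta|}{4k}\geq\frac1{8j}.
\]
This proves (ii). It also shows that, for all $j\geq2$ and large $m_0$,
\[
|z(jm_0,p_*)|\geq jm_0\dist(j\theta,\zz)\geq\min\{4m_0|\theta|,\,m_0/8\}\geq3|t_0|.
\]
Hence Proposition~\ref{prop:high}\,(i) applies to all the modes $jm_0$ with $j\geq2$. The mode $m_0$ is covered by Proposition~\ref{prop:high}\,(ii), and the mode $0$ by Lemma~\ref{lem:modes}. Summing, we find a unique symmetric $L^2$ solution, with $\|U\|+|\omega|\leq C(\|F\|_\cY+|l|)$. Now (iii) follows from \eqref{eq:weighted}.
\end{proof}

\section{\textbf{Perturbations of the linearized operator}}\label{sec:perturb}

We fix $p_*$ and $m_0$ as in Proposition~\ref{prop:base}, and write $L_*$, $f_*$, $\ell_*$, $U_*$, $\cV_*$ for the corresponding objects. The band, the collar, its coordinates and frames, and $\rho=a_*^2(1-y^2)$ are those of $p_*$. All functions have period $2\pi/m_0$ in $x$. For a pair $F=(F_1,F_2)$ of functions on the band we put
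\[
I(F)=\iint\frac{F_2}{\sqrt\rho}\,dx\,dy.
\]

\begin{lemma}\label{lem:homological}
The operator $\cD$ on the closed band has a tame linear right inverse, defined on the smooth pairs with $I(F)=0$. It takes even pairs to odd pairs and odd pairs to even pairs.
\end{lemma}

\begin{proof}
Let $r(y)=\int_{-1}^y\sqrt\rho$, so that $r(1)=\pi a_*/2$. In the mode $m$ the equation $\cD(\varphi,\psi)=F$ is solved on $(-1,1)$ by
\[
\varphi\pm\sqrt\rho\,\psi=e^{\pm imr}\Big(c+\frac12\int_{-1}^ye^{\mp imr}\big(F_1\pm F_2/\sqrt\rho\big)\Big).
\]
Here $\sqrt\rho\,\psi$ vanishes at $y=-1$. We choose $c$ so that it also vanishes at $y=1$. For $m\neq0$ this requires a division by $\sin(\pi ma_*/2)$. For $m=0$ it holds because $I(F)=0$, and we take $c=0$. By Proposition~\ref{prop:base}\,(ii) we get $\|\varphi\|_0\leq C(1+|m|)\|F\|_0$.

On $[-1,0]$ we have $\psi=\psi_1+im\rho\psi_2$, where
\[
\psi_1=\tfrac12\rho^{-1/2}\int_{-1}^y\rho^{-1/2}F_2,\qquad \psi_2=\rho^{-3/2}\int_{-1}^y\rho^{1/2}\varphi.
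\]
Rescaling the interval of integration to $[0,1]$ shows that $\|\psi_1\|_k\leq C_k\|F_2\|_k$ and $\|\psi_2\|_k\leq C_k\|\varphi\|_k$. The same holds on $[0,1]$, with integrals starting at $1$. Since $(\rho\psi_2)_y=\varphi-\frac12\rho_y\psi_2$ and $\varphi_y=im\rho\psi+\frac12F_1$, we obtain
\[
\|(\varphi,\psi)\|_{k+1}\leq C_k\big(\|F\|_{k+1}+(1+|m|)\,\|(\varphi,\psi)\|_k\big).
\]
By induction the solution is smooth, and
\[
\|(\varphi,\psi)\|_k\leq C_k\sum_{j\leq k}(1+|m|)^{k-j+2}\|F\|_j.
\]
Summing over $m$ we lose a fixed number of derivatives. As $\cD$ reverses parity, the last assertion is obtained by taking even and odd parts.
\end{proof}

We say that a symmetric first order operator on $\sph^2$, acting between the same bundles as $L_*$, is \emph{adapted} if its characteristic form on the band is $dx^2-\rho\,dy^2$. The norms of an operator will be those of its coefficients.

\begin{proposition}\label{prop:inverse}
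There is $r$ with the following property. Let $L$ be a smooth adapted operator and $f$ a smooth symmetric section, sufficiently close to $L_*$ and $f_*$ in $C^r$. Then, for every smooth symmetric $F$ and every $l\in\rr$, the problem
\begin{equation}\label{eq:bordered}
LU-\omega f=F,\qquad \ell_*(U)=l
\end{equation}
has a unique smooth symmetric solution $(U,\omega)$. With $\cN_k=1+\|L\|_{k+r}+\|f\|_{k+r}$, it satisfies
\[
\|U\|_k+|\omega|\leq C_k\big(\|F\|_{k+r}+\cN_k(\|F\|_r+|l|)\big).
\]
\end{proposition}

\begin{proof}
The value of $r$ will be increased a finite number of times, independently of $k$.

\emph{Step 1. Normalization on the band.} We divide $L$ by the coefficient of $\partial_y$ and apply Lemma~\ref{lem:gauge}\,(i). This gives $\partial_y-\Lambda\partial_x-B(x,y)$ with $B$ odd, so that $I(\tr B,\tr\Lambda B)=0$. Both traces are small, because they vanish for the matrix $B_*$ of $L_*$. By Lemmas~\ref{lem:homological} and \ref{lem:gauge}\,(ii) a further even change of frame makes them zero. Then Lemma~\ref{lem:gauge}\,(iii) applies to $B-B_*$.

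We extend these changes of frame so that they are the identity outside the collar. They are close to the identity, and their $C^k$ norms are bounded by $C_k\cN_k$. They replace $f$ by a nearby section and $\ell_*$ by a functional $\ell$ close to it in $L^2$. We may therefore assume that
\[
L=L_*+[\Lambda,Z]+E.
\]
Here $Z(x,y)$ is an odd matrix supported in the collar, and $E$ is a first order operator whose coefficients vanish on the band. Both are small in $C^5$, with $C^k$ norms bounded by $C_k\cN_k$.

\emph{Step 2. Invertibility.} On the collar let $\Pi$ be the mean in $x$, and let $\partial_x^{-1}$ be the inverse of $\partial_x$ on the non-zero modes, extended by zero. Put $\cT=1+Z\partial_x^{-1}$. This operator preserves symmetry and is close to the identity on $\cX$ and on $H^2$. From \eqref{eq:normal} we get
\begin{equation}\label{eq:conjugation}
L\cT=L_*+Z\partial_x^{-1}L_*+Z_1\partial_x^{-1}+[\Lambda,Z]\,\Pi+E\cT,
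\end{equation}
where $Z_1=Z_y-\Lambda Z_x-[B_*,Z]+[\Lambda,Z]Z$.

The operators $Z_1\partial_x^{-1}$, $[\Lambda,Z]\Pi$ and $Z\partial_x^{-1}$ are small from $L^2$ to $\cY$. The coefficients of $E$ vanish to infinite order on the boundary of the band. So they and their $x$-derivatives are bounded by a small multiple of $\delta^4$, and $E\cT$ is small from $\cX$ to $\cY$.

We look for a solution of the form $U=\cT V$, with $(V,\omega)=G_*\widehat F$ and $\widehat F\in\cY\times\rr$. By \eqref{eq:conjugation}, problem \eqref{eq:bordered} becomes
\[
(1+\cK)\widehat F=(F,l),
\]
where $\cK$ has small norm on $\cY\times\rr$. This equation has a unique solution. Every smooth solution of \eqref{eq:bordered} arises in this way, since $\cT$ is invertible on $H^2$. This proves uniqueness.

\emph{Step 3. Tame estimates.} Let $|\cdot|$ be the norm of $\cY\times\rr$, and let $\partial_x$ act as zero on $\rr$. The operator $G_*$ acts mode by mode. So the Leibniz rule gives, for $k\geq1$,
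\[
|\partial_x^k\cK\widehat F|\leq\tfrac12|\partial_x^k\widehat F|+C_k\sum_{j<k}\cN_{k-j}\,|\partial_x^j\widehat F|.
\]
The factor $\frac12$ does not depend on $k$, because no derivative falls on the coefficients in that term. Hence $\cK$ is a contraction on the space of data with $k$ derivatives in $x$, for a suitably weighted norm, and $\widehat F$ belongs to this space. By induction on $k$ and the usual interpolation inequalities we get
\[
\|\partial_x^kU\|+|\omega|\leq C_k\big(\|F\|_{k+r}+\cN_k(\|F\|_r+|l|)\big).
\]

On the collar the equation $LU=F+\omega f$ expresses $U_y$ in terms of $U_x$, $U$ and the data. Differentiating it and interpolating, we obtain the same kind of bound for all the derivatives of order $k$ in $L^2$ of the collar. Outside a smaller collar $L$ is uniformly elliptic, and the tame interior estimates for elliptic operators apply. We conclude by the Sobolev embedding.
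\end{proof}

\section{\textbf{The Liebmann problem in $\ee(\kappa,\tau)$}}\label{sec:main}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $\tau\neq0$. There is a dense set of pairs $(\kappa,K)$ in the region \eqref{eq:range} for which $\ee(\kappa,\tau)$ contains a $C^\infty$ immersed sphere of constant Gauss curvature $K$ that is not invariant under any one-parameter group of isometries. For the pairs with $\kappa<0$ the sphere can be taken embedded.
\end{theorem}

\begin{proof}
We take $\tau=1$. Given a non-empty open subset of $\cP$, we choose $p_*$ in it as in Proposition~\ref{prop:base}, with $\kappa\neq0$. We keep the notation of Section~\ref{sec:perturb} and write $p=p(a,t)$.

\emph{Step 1. The equations.} Let $N$ be the symmetric part of $\adj M_{p_*}$. It never vanishes, and it is orthogonal to $\cV_*$. For $p$ near $p_*$ and small $u\in\cV_*$ there is a unique small number $\gamma(p,u)$ such that
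\[
M(p,u)=M_p+u+\gamma(p,u)N
\]
satisfies \eqref{eq:alg}. It is smooth in all the variables, and $\gamma(p,0)=0$. Put $\mathcal{C}(p,u)=d^\nabla(M(p,u)\Phi)$, where $\nabla$ and $\Phi$ are those of $p$. Then $\mathcal{C}(p,0)=0$ and $D_u\mathcal{C}(p,0)=L_pj_p$, where $j_p:\cV_*\to\cV_p$ is a rotation invariant isomorphism and $j_{p_*}$ is the identity.

We regard $(\eps,t)$ as parameters. The unknowns are a symmetric section $U$ of $\cV_*$, two real numbers $\omega$ and $a$, and a small odd $\rr^2$-valued function $\zeta$ on the band. After extending $\zeta$, the map $\Psi=\mathrm{id}+\zeta$ is a diffeomorphism of $\sph^2$ equal to the identity outside the collar. We use the fixed frames of the collar to pull back sections and operators by $\Psi$.

Let $f_t=f_{p(a_*,t)}$ and $L=D_u\mathcal{C}(p,\eps U)$. On the collar write $\Psi^*L$ as a multiple of $\partial_y-A\partial_x-B$. We define $\cA=(\cA_1,\cA_2)$ by
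\begin{align*}
\cA_1&=\eps^{-1}\mathcal{C}(p,\eps U)-\omega f_t=\int_0^1D_u\mathcal{C}(p,\alpha\eps U)\,U\,d\alpha-\omega f_t,\\
\cA_2&=(\tr A,\,-\det A-\rho)\quad\text{on the band}.
\end{align*}
Here $\cA_1$ is a symmetric section and $\cA_2$ is an even pair. The equation $\cA_2=0$ says that $\Psi^*L$ is adapted. The map $\cA$ is smooth tame, and it vanishes at the point
\[
(\eps,t)=(0,t_*),\qquad (U,\omega,a,\zeta)=(U_*,0,a_*,0).
\]

\emph{Step 2. An approximate right inverse.} Let $(c_1,c_2)$ be the extension of $\cA_2$ to the collar. We replace $A$ by
\[
A-\begin{pmatrix}0&0\\(A_{11}c_1+c_2)/A_{12}&c_1\end{pmatrix}.
\]
On the band this matrix has trace $0$ and determinant $-\rho$. So we obtain an adapted operator $\widetilde L$ close to $L_*$, and the difference $\Psi^*L-\widetilde L$ is linear in $\cA_2$, with smooth tame coefficients.

Let $(F,F')$ be an element of the target of $\cA$. For a number $\dot a$ to be chosen, we solve
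\[
\widetilde L(\Psi^*\dot U)-\dot\omega\,\Psi^*f_t=\Psi^*(F-\dot a\,\partial_a\cA_1),\qquad \ell_*(\Psi^*\dot U)=0.
\]
By Proposition~\ref{prop:inverse} and Theorem~\ref{th:hamilton}\,(i), the solution is a smooth tame function of all the data. Put
\[
F''=F'-D_U\cA_2\,\dot U-\dot a\,\partial_a\cA_2.
\]

We claim that the linear equation $I(F'')=0$ determines $\dot a$. It suffices to check this at the base point. There $D_U\cA_2=0$, since $\eps=0$. For $\eps=0$ and $\zeta=0$ the pair $\cA_2=(c_1,c_2)$ depends only on $y$, and the eigenvalues of $A$ differ by $2\sqrt{\rho_a}$, with $\rho_a=\rho+c_2+c_1^2/4$. By the definition of $a$, the integral of $\sqrt{\rho_a}$ between its two simple zeros is $\pi a/2$. Differentiating at $a_*$ we get $I(\partial_a\cA_2)=2\pi^2\neq0$, which proves the claim.

By Lemma~\ref{lem:homological} there is an odd pair $(\varphi,\psi)$ with $\cD(\varphi,\psi)=F''$. We put $\dot\zeta=d\Psi(\varphi\partial_x+\psi\partial_y)$. The characteristic form of $\Psi^*L$ on the band is $dx^2+c_1\,dx\,dy-(\rho+c_2)\,dy^2$. Its variation in the direction $\dot\zeta$ is its Lie derivative along $\varphi\partial_x+\psi\partial_y$, minus the multiple of the form which keeps the coefficient of $dx^2$ fixed. Hence
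\[
D_\zeta\cA_2\,\dot\zeta=\cD(\varphi,\psi)+\cdots,
\]
where each omitted term is linear in $(\varphi,\psi)$ and its derivatives, and contains as a factor $c_1$, $c_2$ or one of their first derivatives. Note that $\cA_1$ does not depend on $\zeta$.

Thus $(F,F')\mapsto(\dot U,\dot\omega,\dot a,\dot\zeta)$ is a right inverse of the derivative of $\cA$ up to an error which is smooth tame and bilinear in $\cA_2$ and $(F,F')$. By Theorem~\ref{th:hamilton}\,(ii), for $(\eps,t)$ near $(0,t_*)$ there is a solution $(U,\omega,a,\zeta)$ of $\cA=0$. It depends continuously on $(\eps,t)$ and lies as close to $(U_*,0,a_*,0)$ as we wish.

\emph{Step 3. The vanishing of $\omega$.} Suppose first that $\eps=0$. Then $\Psi$ carries the band of $p_*$ and its two families of characteristic curves to those of $p$. Follow one family from the lower boundary circle to the upper one, and come back along the other family. For $p_*$ this map is a translation by $\pi a_*$, and for $p$ it is a translation by $\pi a$. The lift of $\Psi$ conjugates these translations and commutes with the translation by $2\pi$. Hence $a=a_*$.

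The component of mode $m_0$ of the equation $L_pj_pU=\omega f_t$ and Proposition~\ref{prop:high}\,(ii) now give
\[
\omega(0,t)=\ell_p(j_pU)\,\omega_{p(a_*,t)}.
\]
The first factor is close to $1$. By Proposition~\ref{prop:base}\,(i) there are $t_-<t_*<t_+$, arbitrarily close to $t_*$, at which $\omega(0,\cdot)$ has opposite signs. Therefore, for every small $\eps\neq0$ there is $t\in(t_-,t_+)$ with $\omega(\eps,t)=0$.

For these values $M=M(p,\eps U)$ is a smooth solution of \eqref{eq:alg} and \eqref{eq:codazzi}, and $p$ lies in the given open set. The projection of $M-M_p$ to $\cV_*$ is $\eps U$, which has a non-zero component of mode $m_0$. So $M$ depends on $s$. By Lemma~\ref{lem:reduction} it determines a sphere of constant curvature which is not invariant under any one-parameter group of isometries.

Finally, $(p,M)$ can be taken arbitrarily close to $(p_*,M_{p_*})$ in $C^\infty$. The immersion in Theorem~\ref{th:daniel} is obtained by integrating ordinary differential equations, so it depends continuously on these data once a point and a frame are fixed. If $\kappa<0$ the rotational sphere is embedded by Example~\ref{ex:rot}, and then so is the new one.
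\end{proof}

\begin{corollary}[Failure of Liebmann's theorem]
For every $c<1$ there is a dense set of values of $\kappa/\tau^2$ in $(-\infty,4)$ for which $\ee(\kappa,\tau)$ contains two non-congruent smooth spheres with the same constant Gauss curvature $K\in(c\,\tau^2,\tau^2)$.
\end{corollary}

\begin{proof}
For each $\kappa<4\tau^2$ the region \eqref{eq:range} contains the pairs $(\kappa,K)$ with $K$ slightly less than $\tau^2$. We take the spheres in Theorem~\ref{th:main} and Example~\ref{ex:rot}.
\end{proof}

\begin{remark}\label{re:final}
The proof uses one parameter to keep the rotation number of the characteristic curves fixed, and another one to solve the bifurcation equation. For this reason $\kappa/\tau^2$ cannot be prescribed. In particular, we do not know whether there is a non-rotational sphere of constant curvature in the Heisenberg space itself. By Corollary~\ref{cor:infinitesimal}, the linearized equation at its rotational spheres has non-trivial solutions for a dense set of $K\in(0,\tau^2)$.
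\end{remark}

\end{document}
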